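# Sharp critical Lieb–Thirring inequality for Schrödinger operators on metric graphs with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the inequality $\sum_j|\lambda_j|^{1/2}\le\frac12\int V\,dx$, with the sharp constant of the real line, holds on every metric graph without dead ends, whatever its cycles and vertex degrees. On a general graph the coefficient $\frac12$ becomes $1$ on the dead ends only, and neither coefficient can be lowered uniformly in the edge lengths. This settles the critical case of a question of Demirel and Harrell. Infinite graphs, edge weights, magnetic fields and matrix-valued measures are allowed.

## 1. General graphs. I. Upper bounds

### 1.1. Introduction

Let $G$ be a metric graph with at most countably many edges, each a compact interval, and with finitely many edges at each vertex. Loops and multiple edges are allowed, and a half-line is regarded as a chain of edges. Let $\mathsf D$ be a set of vertices, possibly empty. I study the negative spectrum of the form

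$$
q[u]=\int_G|\nabla u|^2\,w\,dx-\nu[u],\qquad \nabla=\frac{d}{dx}-iA(x),\qquad \nu[u]=\int_G\langle u,d\nu\,u\rangle \tag{1.1}
$$

in $L^2(G,w\,dx;\mathbb C^m)$. Here $w$ equals a constant $w_e>0$ on each edge $e$. The function $A$ is a locally bounded Hermitian matrix, changing sign with the orientation of an edge, and $\nu$ is a locally finite measure with values in non-negative matrices. The domain $\mathcal D$ consists of continuous, compactly supported, edgewise $H^1$ functions vanishing on $\mathsf D$.

The basic case is $m=1$, $w=1$, $A=0$, $d\nu=V\,dx$. It corresponds to $-d^2/dx^2-V$ with Dirichlet conditions on $\mathsf D$ and Kirchhoff conditions elsewhere.

Let $\lambda_1\le\lambda_2\le\dots$ be the min-max values of $q$ on $\mathcal D$, and let $\kappa_j=\max(-\lambda_j,0)^{1/2}$. The quantity to be estimated is $\sum_j\kappa_j$.

Call a non-empty finite set $S$ of vertices with $S\cap\mathsf D=\emptyset$ a *pocket*. Let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let $w(\partial S)=\sum_{e\in\partial S}w_e$. Throughout the paper

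$$
\partial S\neq\emptyset\qquad\text{for every pocket } S. \tag{1.2}
$$

Otherwise the free operator has a zero mode and no bound linear in $\nu$ is possible.

A pocket is a *dead end* if $\partial S$ consists of one edge. Let $Z\subset G$ consist of all vertices belonging to dead ends and of all open edges incident to such vertices. For $w=1$ I prove that

$$
\sum_j\kappa_j\le\frac12\operatorname{tr}\nu(G\setminus Z)+\operatorname{tr}\nu(Z). \tag{1.3}
$$

For general weights I prove that

$$
\sum_j\kappa_j\le\frac1c\operatorname{tr}\nu(G),\qquad c:=\min\Bigl(2\inf_e w_e,\ \inf_S w(\partial S)\Bigr), \tag{1.4}
$$

and that $1/c$ is the best constant valid for all edge lengths.

On the line, the Lieb–Thirring inequality [LT] bounds $\sum\kappa_j^{2\gamma}$ by a multiple of $\int V^{\gamma+1/2}$, and $\gamma=\frac12$ is the smallest admissible exponent. At this exponent the inequality is due to Weidl [W]. The sharp constant $\frac12$ is due to Hundertmark, Lieb and Thomas [HLT], and its matrix version to Hundertmark, Laptev and Weidl [HLW]. The sharp constants for $\frac12<\gamma<\frac32$ were found recently [RS, O].

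On regular trees, Ekholm, Frank and Kovařík [EFK] obtained inequalities for $\gamma\ge\frac12$ without sharp constants. Demirel and Harrell [DH] asked on which graphs the constant of the line survives. They showed that for $\gamma\ge2$ it does on trees, and that it fails on some other graphs. For stars, Demirel-Frank [D] obtained the constant of the line for all $\gamma\ge\frac12$ when the number of edges is even or the potential is radial. For one bound state the role of dead ends is known from rearrangement arguments: $Z=\emptyset$ is essentially condition (H) of Adami, Serra and Tilli [AST].

A vertex of even degree can be cut into vertices of degree two, so the difficulty lies in vertices of odd degree, above all on cycles. The hexagonal lattice is an example covered by (1.3) with $Z=\emptyset$. I know of no earlier sharp critical bound for such graphs.

The proof factorizes the form on each oriented edge. This compares $q+\kappa^2$ with a first-order form on a tree, up to vertex terms linear in $\kappa$. These terms have no sign, but only their trace over the bound states matters. A spanning tree adapted to the density of the bound states makes this trace non-positive.

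Section 1 contains the upper bounds, Theorems 1.4 and 1.5. Section 2 shows that they are sharp (Theorem 2.2) and derives bounds for $\gamma>\frac12$ (Corollary 2.3). I do not determine the sharp constants for $\gamma>\frac12$. Appendix A contains two facts about matrices.

### 1.2. Simple reductions

Let $E\subset\mathcal D$ be a finite-dimensional space on which $q$ is negative definite. Define the operator $K_E>0$ in $E$ by $q[u]=-\|K_Eu\|^2$. Then

$$
\sum_j\kappa_j\le\sup_E\operatorname{tr}K_E. \tag{1.5}
$$

Indeed, let $\lambda_n<0$ and $0<\kappa_j'<\kappa_j$ for $j\le n$. Choose $j$-dimensional spaces $F_j\subset\mathcal D$ on which $q[u]\le-\kappa_j'^2\|u\|^2$. The $j$-th eigenvalue of $q$ restricted to $F_1+\dots+F_n$ is at most $-\kappa_j'^2$. So the negative spectral subspace $E$ of this restriction satisfies $\operatorname{tr}K_E\ge\sum_{j\le n}\kappa'_j$.

Fix $E$. Keep only the finitely many edges on which some function of $E$ is not identically zero. Add to $\mathsf D$ every remaining vertex incident to a removed edge; functions of $E$ vanish there. A pocket of the new graph is a pocket of $G$ with the same boundary. Hence (1.2) persists, $Z$ does not grow and $c$ does not decrease.

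By (1.2), each component of the new graph contains a Dirichlet vertex. Glue all Dirichlet vertices into one vertex $o$, and discard the mass of $\nu$ at $o$.

Finally, split each open edge into short intervals and move the mass of $\nu$ on each interval to one of its points. The masses of open edges and of vertices are unchanged. As the mesh tends to $0$, the new forms converge to $q$ on $E$, by uniform continuity.

Therefore it suffices to estimate $\operatorname{tr}K_E$ in the following situation:

**(1.6)** $G$ is finite and connected, $\mathsf D=\{o\}$, and $\nu=\sum_{k=1}^NV_k\delta_{x_k}$ with $V_k\ge0$ and $x_k\ne o$.

### 1.3. Estimates. I

Let $T$ be a finite metric tree with root $o$ and distance $d$. Orient its edges away from $o$. Regard each edge as containing its terminal point but not its initial point, so that the edges partition $T\setminus\{o\}$.

Let $b>0$ be constant on each edge and non-increasing along each path starting at $o$. For a continuous, edgewise $H^1$ function $u$ with $u(o)=0$ and for $\kappa>0$, set

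$$
p_\kappa[u]=\frac12\int_T b\,|\nabla u+\kappa u|^2\,dx. \tag{1.7}
$$

No condition is imposed at the other ends of $T$.

**Proposition 1.1.** *Let $\nu=\sum_{k=1}^NV_k\delta_{x_k}$ with $V_k\ge0$ and $x_k\in T\setminus\{o\}$. Let $\sigma_1\ge\dots\ge\sigma_n>0$. Suppose that for each $j$ the inequality $p_{\sigma_j}[u]\le\nu[u]$ holds on some $j$-dimensional space. Then*

$$
\sum_{j=1}^n\sigma_j\le\sum_{k=1}^N\frac{\operatorname{tr}V_k}{b(x_k)}. \tag{1.8}
$$

*Proof.* (i) On a tree, $A$ is removed by a continuous unitary gauge transformation. This conjugates each $V_k$ by a unitary matrix, so I may assume $A=0$.

Suppose that $r$ lies on both segments $[o,x]$ and $[o,y]$. Direct integration gives

$$
2\kappa\int_{[r,x]\cap[r,y]}e^{-\kappa d(x,z)-\kappa d(y,z)}\,dz=e^{-\kappa d(x,y)}-e^{-\kappa d(r,x)}e^{-\kappa d(r,y)}. \tag{1.9}
$$

With $r=o$, this writes

$$
R(\kappa)=\bigl(e^{-\kappa d(x_k,x_l)}\bigr)_{k,l=1}^N
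$$

as a sum of two Gram matrices. So $R(\kappa)\ge0$, a well-known property of trees.

(ii) Let $T_e$ consist of the edge $e$ and all points beyond it. Since $1/b$ is non-decreasing along paths from $o$,

$$
\frac1b=\sum_e a_e\mathbf 1_{T_e},\qquad a_e\ge0.
$$

Here $a_e=1/b_e$ if $e$ starts at $o$, and otherwise $a_e$ is the increase of $1/b$ from the preceding edge to $e$. The matrix

$$
B_{kl}=\sum_ea_e\mathbf 1_{T_e}(x_k)\mathbf 1_{T_e}(x_l)
$$

is non-negative, and $B_{kk}=1/b(x_k)$. Define a block matrix in $(\mathbb C^m)^N$ by

$$
L(\kappa)_{kl}=B_{kl}\,e^{-\kappa d(x_k,x_l)}\,V_k^{1/2}V_l^{1/2}. \tag{1.10}
$$

By Proposition A.1(i), $L(\kappa)\ge0$. Its trace is the right-hand side of (1.8).

(iii) Put $g=u'+\kappa u$. As $u(o)=0$,

$$
u(x)=\int_{[o,x]}e^{-\kappa d(x,z)}g(z)\,dz.
$$

In particular, $p_\kappa[u]>0$ for $u\neq0$. Let $\xi=(V_k^{1/2}u(x_k))_k$, let $\zeta_k=V_ku(x_k)$, and let

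$$
h(z)=\sum_k\mathbf 1_{[o,x_k]}(z)\,e^{-\kappa d(x_k,z)}\zeta_k .
$$

Then $|\xi|^2=\nu[u]=\int_T\langle h,g\rangle\,dz$.

Only points $x_k\in T_e$ contribute to $h$ on $T_e$. Apply (1.9) with $r$ the initial point of $e$. The subtracted term contributes a square, and dropping it gives

$$
2\kappa\int_{T_e}|h|^2\,dz\le\sum_{x_k,x_l\in T_e}e^{-\kappa d(x_k,x_l)}\langle\zeta_k,\zeta_l\rangle .
$$

Multiplying by $a_e$ and summing gives $\kappa\int_T2b^{-1}|h|^2\,dz\le\langle\xi,L(\kappa)\xi\rangle$. By the Cauchy–Schwarz inequality,

$$
\kappa\,|\xi|^4\le p_\kappa[u]\,\langle\xi,L(\kappa)\xi\rangle. \tag{1.11}
$$

(iv) The last step is the telescoping argument of [HLT], in the majorization form of [HLW].

For non-zero $u$ in the $j$-th given space, $0<p_{\sigma_j}[u]\le|\xi|^2$. So $u\mapsto\xi$ is injective there, and (1.11) gives $\langle\xi,L(\sigma_j)\xi\rangle\ge\sigma_j|\xi|^2$. Thus the $j$-th largest eigenvalue of $L(\sigma_j)$ is at least $\sigma_j$.

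Let $\Sigma_j(\kappa)$ be the sum of the $j$ largest eigenvalues of $L(\kappa)$. For $\kappa>\kappa'$ one has $L(\kappa)=R(\kappa-\kappa')\circ L(\kappa')$. By Proposition A.1(ii), $\Sigma_j$ is non-increasing in $\kappa$. Hence $\Sigma_1(\sigma_1)\ge\sigma_1$ and, for $j\ge2$,

$$
\Sigma_j(\sigma_j)\ge\Sigma_{j-1}(\sigma_j)+\sigma_j\ge\Sigma_{j-1}(\sigma_{j-1})+\sigma_j .
$$

It follows that $\sum_j\sigma_j\le\Sigma_n(\sigma_n)\le\operatorname{tr}L(\sigma_n)$. ∎

### 1.4. Estimates. II

Next I choose the tree. For an edge $e$ oriented from $v'$ to $v$, write $\Delta_ef=f(v)-f(v')$. The tree below is produced by Kruskal's algorithm [K], and the count over level sets is the one familiar from rearrangements on graphs [AST].

**Proposition 1.2.** *Let $G$ be as in (1.6). Let the numbers $b_e>0$ satisfy*

$$
b_e\le w(\partial S)\qquad\text{whenever $S$ is a pocket and } e\in\partial S. \tag{1.12}
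$$

*Let $f\ge0$ be a function on the vertices with $f(o)=0$. Then there exist a spanning tree and an orientation of all edges of $G$, with the tree edges pointing away from $o$, such that*

$$
\sum_eb_e(\Delta_ef)_+\le\sum_ew_e|\Delta_ef|. \tag{1.13}
$$

*Proof.* List the edges so that the smaller of the two endpoint values of $f$ is non-increasing. Go through the list and keep an edge unless it closes a cycle with the edges already kept. The result is a spanning tree. Orient it away from $o$, and orient every other edge so that $\Delta_ef\le0$.

Fix $t>0$. Let $\mathcal S_t$ be the family of vertex sets of the components of the subgraph induced on $\{f>t\}$. Each $S\in\mathcal S_t$ is a pocket.

Edges with both endpoints in $\{f>t\}$ come first in the list. Therefore the tree edges inside $S$ connect $S$, and there are exactly $|S|-1$ of them. Every vertex of $S$ has exactly one incoming tree edge. So exactly one tree edge $e(S)$ enters $S$ from outside.

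An edge passing upwards from $\{f\le t\}$ to $\{f>t\}$ must be a tree edge. Hence such edges are precisely the $e(S)$ with $S\in\mathcal S_t$. The edges joining these two sets in either direction form the disjoint union of the sets $\partial S$. Thus

$$
\sum_eb_e(\Delta_ef)_+=\int_0^\infty\sum_{S\in\mathcal S_t}b_{e(S)}\,dt
\le\int_0^\infty\sum_{S\in\mathcal S_t}w(\partial S)\,dt=\sum_ew_e|\Delta_ef|. \qquad ∎
$$

### 1.5. Estimates. III

Let $b(x)=b_e$ on each open edge $e$. At a vertex $v\ne o$, let $b(v)$ be the maximum of $b_e$ over the edges at $v$. Besides (1.12), I need the conditions

$$
0<b_e\le2w_e, \tag{1.14}
$$

$$
b_e=b(v)\qquad\text{if $e$ is the last edge of a simple path from $o$ to } v\neq o. \tag{1.15}
$$

**Proposition 1.3.** *Assume (1.6), (1.12), (1.14) and (1.15). Then*

$$
\operatorname{tr}K_E\le\sum_k\frac{\operatorname{tr}V_k}{b(x_k)}. \tag{1.16}
$$

*Proof.* (i) Let $u_1,\dots,u_n$ be an orthonormal basis of $E$, and let $f=\sum_j|u_j|^2$. Take the spanning tree and orientation which Proposition 1.2 provides for this $f$.

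Detach the terminal end of every non-tree edge from its vertex, making it a new leaf. This turns $G$ into a metric tree $T$ with the same edges, all pointing away from $o$. Functions of $E$ lift to continuous functions on $T$.

Identify each vertex $v\ne o$ of $G$ with the terminal point of its incoming tree edge, and transfer $\nu$ to $T$ accordingly. By (1.15), $b$ is non-increasing along paths from $o$ in $T$, and the values $b(x_k)$ agree with the convention of subsection 1.3.

(ii) Put $\varepsilon_e=-1$ if $\Delta_ef>0$, and $\varepsilon_e=1$ otherwise. Define a Hermitian form on $E$ by

$$
W[u]=\sum_e\Bigl(\frac{b_e}2+\varepsilon_e\Bigl(w_e-\frac{b_e}2\Bigr)\Bigr)\Delta_e|u|^2 .
$$

Since $A$ is Hermitian,

$$
\int_e|\nabla u\pm\kappa u|^2dx=\int_e\bigl(|\nabla u|^2+\kappa^2|u|^2\bigr)dx\pm\kappa\,\Delta_e|u|^2 .
$$

Summing over the edges and using (1.14), I get for all $\kappa>0$

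$$
\begin{aligned}
\kappa^2\|u\|^2+\kappa W[u]-\|K_Eu\|^2
&=p_\kappa[u]-\nu[u]+\sum_e\Bigl(w_e-\frac{b_e}2\Bigr)\int_e|\nabla u+\varepsilon_e\kappa u|^2dx\\
&\ge p_\kappa[u]-\nu[u].
\end{aligned} \tag{1.17}
$$

The coefficient of $\Delta_e|u|^2$ in $W$ is $b_e-w_e$ when $\Delta_ef>0$, and $w_e$ otherwise. Therefore, by (1.13),

$$
\operatorname{tr}W=\sum_jW[u_j]=\sum_eb_e(\Delta_ef)_+-\sum_ew_e|\Delta_ef|\le0. \tag{1.18}
$$

(iii) Apply Proposition A.2 to $K_E$ and $W$. It gives numbers $\sigma_1\ge\dots\ge\sigma_n>0$ with

$$
\sum_j\sigma_j\ge\operatorname{tr}K_E-\tfrac12\operatorname{tr}W\ge\operatorname{tr}K_E .
$$

Moreover, for $\kappa=\sigma_j$ the left-hand side of (1.17) is non-positive on a $j$-dimensional subspace of $E$. On that subspace $p_{\sigma_j}\le\nu$. Proposition 1.1 now yields (1.16). ∎

It remains to choose $b$. Let $w=1$, and take $b_e=1$ for edges in $Z$ and $b_e=2$ for the others. Condition (1.14) is clear. Condition (1.12) holds because the single boundary edge of a dead end lies in $Z$, while every other pocket has at least two boundary edges.

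To check (1.15), let $e$ be the last edge of a simple path from $o$ to $v$.

- If $v\in Z$, then all edges at $v$ lie in $Z$, and $b_e=b(v)=1$.
- If $v\notin Z$, then $e$ is not in $Z$. Otherwise the path would visit a dead end $S$ while starting and ending outside it, and would use two distinct edges of $\partial S$. So $b_e=b(v)=2$.

Thus $b=1$ on $Z$ and $b=2$ elsewhere on $G\setminus\{o\}$. Together with subsection 1.2, this proves the main result.

**Theorem 1.4.** *Let $w=1$ and assume (1.2). Then, for all edge lengths and all $m$, $A$ and $\nu$,*

$$
\sum_j\kappa_j\le\frac12\operatorname{tr}\nu(G\setminus Z)+\operatorname{tr}\nu(Z).
$$

*In particular, on a graph without dead ends the negative eigenvalues of $-d^2/dx^2-V$, with $0\le V\in L^1(G)$, satisfy*

$$
\sum_j|\lambda_j|^{1/2}\le\frac12\int_GV\,dx .
$$

For general weights, the constant $b=c$ satisfies (1.12), (1.14) and (1.15) by the definition of $c$. This gives the second result.

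**Theorem 1.5.** *Let the number $c$ defined in (1.4) be positive. Then $\sum_j\kappa_j\le c^{-1}\operatorname{tr}\nu(G)$.*

**Remark 1.6.** Suppose that the right-hand side $M$ in either theorem is finite. Applying the theorem to $t\nu$ gives

$$
\nu[u]\le t^{-1}\int_G|\nabla u|^2w\,dx+tM^2\|u\|^2\qquad\text{for all }t>0.
$$

So $q$ is semibounded and closable. Since $\kappa_j\to0$, the negative spectrum of the associated operator is discrete. It consists of the numbers $-\kappa_j^2$ with $\kappa_j>0$.

## 2. General graphs. II. Sharpness and higher moments

### 2.1. Calculations. I

In this subsection $m=1$ and $A=0$.

**Proposition 2.1.** *Let $S$ be a pocket, let $e$ be an edge with an endpoint in $S$, and let $\eta>0$. Shorten sufficiently the edges with both endpoints in $S$, if there are any. Then there is a measure $\nu\ne0$ with a smooth density, supported inside $e$, such that*

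$$
\kappa_1\ge(1-\eta)\,\frac{\nu(G)}{w(\partial S)}. \tag{2.1}
$$

*Proof.* Let $\ell>0$ be smaller than the lengths of all edges of $\partial S$. Let $\chi$ be a smooth function supported in $[0,\ell)$ and equal to $1$ near $0$.

Put $u=1$ on $S$ and on the edges with both endpoints in $S$. On each edge of $\partial S$ put $u=\chi(t)e^{-\kappa t}$, where $t$ is the coordinate measured from the endpoint in $S$. Put $u=0$ elsewhere.

Make the total weighted length of the inner edges at most $\kappa^{-2}$. Choose $\nu$ of mass $\kappa\,w(\partial S)$, supported in $e$ so close to $S$ that $u^2\ge1-\kappa^{-1}$ on its support. As $\kappa\to\infty$,

$$
\int_G|u'|^2w\,dx\sim\frac\kappa2\,w(\partial S),\qquad
\nu[u]\sim\kappa\,w(\partial S),\qquad
\|u\|^2\sim\frac{w(\partial S)}{2\kappa}.
$$

Hence $q[u]/\|u\|^2\sim-\kappa^2$, which gives (2.1) for large $\kappa$. ∎

One may also declare an interior point $x$ of an edge $e$ to be a vertex and take $S=\{x\}$. Then $w(\partial S)=2w_e$ and no edge has to be shortened. No shortening is needed either when $S$ is a single vertex of degree one.

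Let $L(G)$ be the best constant in $\sum_j\kappa_j\le L(G)\,\nu(G)$. Combining these observations with Theorems 1.4 and 1.5, I obtain the following classification.

**Theorem 2.2.** *Assume (1.2).*

*(i) For given weights, the supremum of $L(G)$ over all edge lengths equals $1/c$.*

*(ii) If $w=1$ and $G$ has no dead ends, then $L(G)=\frac12$ for every choice of edge lengths.*

*(iii) If $w=1$ and $G$ has a dead end, then the supremum of $L(G)$ over all edge lengths equals $1$. If some vertex outside $\mathsf D$ has degree one, then $L(G)=1$ for every choice of lengths.*

*(iv) There is no edge on which the coefficient in (1.3) can be lowered with the inequality remaining true for all edge lengths.*

So an unweighted graph has the critical constant of the line for all edge lengths if and only if it has no dead ends.

### 2.2. Calculations. II

Let $d\nu=Vw\,dx$ and $\gamma>\frac12$. Let $b=c$. If $w=1$, one may instead take $b=1$ on $Z$ and $b=2$ elsewhere.

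For $s>0$ one has $V-s\le(V-s)_+$. The min-max principle and Theorems 1.4 and 1.5 therefore give

$$
\sum_j(\kappa_j^2-s)_+^{1/2}\le\int_G\operatorname{tr}(V-s)_+\,\frac wb\,dx .
$$

Following Aizenman and Lieb [AL], multiply by $s^{\gamma-3/2}$ and integrate over $s>0$. The two sides acquire the Beta factors $\mathrm B(\gamma-\frac12,\frac32)$ and $\mathrm B(\gamma-\frac12,2)$ respectively.

**Corollary 2.3.** *For $\gamma\ge\frac12$,*

$$
\sum_j\kappa_j^{2\gamma}\le4L^{\rm cl}_\gamma\int_G\operatorname{tr}V^{\gamma+1/2}\,\frac wb\,dx,
\qquad L_\gamma^{\rm cl}=\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+3/2)} .
$$

*In particular, the constant $2L_\gamma^{\rm cl}$ is valid on every unweighted graph without dead ends.*

## Appendix A. Eigenvalues of Hermitian matrices and pencils

### A.1. Schur products

For a real symmetric $N\times N$ matrix $R$ and a Hermitian block matrix $X=(X_{kl})$ in $(\mathbb C^m)^N$, let $R\circ X=(R_{kl}X_{kl})$. The following facts are classical.

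**Proposition A.1.** *Let $R\ge0$.*

*(i) If $X\ge0$, then $R\circ X\ge0$.*

*(ii) If all $R_{kk}=1$, then for each $j$ the sum of the $j$ largest eigenvalues of $R\circ X$ does not exceed that of $X$.*

*Proof.* (i) Write $R=\sum_ir_ir_i^{\mathsf T}$ with real vectors $r_i$. Then $R\circ X=\sum_iD_iXD_i$, where $D_i=\operatorname{diag}(r_i)\otimes I$.

(ii) Let $P$ be an orthogonal projection of rank $j$. Since $R\circ I=I$, part (i) gives $0\le R\circ P\le I$. Also $\operatorname{tr}(R\circ P)=j$. Hence

$$
\operatorname{tr}\bigl(P(R\circ X)\bigr)=\operatorname{tr}\bigl((R\circ P)X\bigr)
$$

is a combination of the eigenvalues of $X$ with coefficients in $[0,1]$ summing to $j$. It is therefore at most the sum of the $j$ largest ones. Maximize over $P$. ∎

### A.2. Quadratic pencils

**Proposition A.2.** *Let $K>0$ and $W$ be Hermitian operators in an $n$-dimensional space $E$. Then there exist $\sigma_1\ge\dots\ge\sigma_n>0$ such that*

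$$
\sum_{j=1}^n\sigma_j\ge\operatorname{tr}K-\frac12\operatorname{tr}W \tag{A.1}
$$

*and, for each $j$, the form of $\sigma_j^2+\sigma_jW-K^2$ is non-positive on a $j$-dimensional subspace of $E$.*

*Proof.* Consider the standard Hermitian linearization

$$
\mathsf M=\begin{pmatrix}-W&K\\K&0\end{pmatrix}\qquad\text{in } E\oplus E .
$$

It is invertible, and its form vanishes on the $n$-dimensional space $0\oplus E$. So it has exactly $n$ positive eigenvalues $\sigma_1\ge\dots\ge\sigma_n$.

Let $(y_i)$ be an orthonormal basis of $E$. The vectors $2^{-1/2}(y_i,y_i)$ are orthonormal, and the values of the form of $\mathsf M$ on them add up to $\operatorname{tr}K-\frac12\operatorname{tr}W$. Ky Fan's maximum principle gives (A.1).

For $\sigma>0$, completing the square gives

$$
\bigl\langle(y,z),(\sigma-\mathsf M)(y,z)\bigr\rangle
=\sigma^{-1}\bigl\langle y,(\sigma^2+\sigma W-K^2)y\bigr\rangle+\sigma\bigl\|z-\sigma^{-1}Ky\bigr\|^2. \tag{A.2}
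$$

Take $\sigma=\sigma_j$, and let $(y,z)$ range over the span of the first $j$ eigenvectors of $\mathsf M$. The left-hand side of (A.2) is then non-positive. Hence $\langle y,(\sigma_j^2+\sigma_jW-K^2)y\rangle\le0$, and $y=0$ forces $z=0$. So the vectors $y$ form the required $j$-dimensional subspace. ∎
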